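\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\CC}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem*{TW}{Twisted Wheeling Theorem}
\newtheorem*{GW}{Ghost Wheeling Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\title{Wheeling with holonomy: the Duflo--Kirillov isomorphism\\ for crossed products and ghost centres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

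\begin{abstract}
The Wheeling theorem of Bar-Natan, Le and Thurston computes the product of invariant distributions supported at the identity of a group. We extend it to distributions supported at automorphisms. For every finite-dimensional complex Lie algebra $\g$ and every finite group $\Sigma$ acting on it, we give an explicit algebra isomorphism from the Poisson cohomology of the orbifold $\g^*/\Sigma$ to the Hochschild cohomology of $U(\g)\rtimes\Sigma$. The wheels element is replaced by a twisted version, one for each element of $\Sigma$. The same method computes Gorelik's ghost centre, as an algebra, for every finite-dimensional complex Lie superalgebra. The proofs use the monodromy of a connection on the twice-punctured plane and a matrix form of Euler's Beta integral.
\end{abstract}

\section{Introduction}

\subsection{The Duflo--Kirillov isomorphism}

Let $\g$ be a finite-dimensional complex Lie algebra, let $U=U(\g)$, and let $\chi\colon S(\g)\to U$ be symmetrization. A power series $\phi$ on $\g$ acts on $S(\g)$ as a differential operator $\partial_\phi$ with constant coefficients. Put
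\[
j^{1/2}(x)=\det\nolimits^{1/2}\frac{\sinh(\ad x/2)}{\ad x/2}.
\]
Duflo \cite{Du} proved that $\chi\circ\partial_{j^{1/2}}$ is an algebra isomorphism from $S(\g)^\g$ to the centre of $U$. The Wheeling theorem \cite{BLT} is the corresponding statement for Jacobi diagrams, with $j^{1/2}$ replaced by the wheels element $\Omega$. It implies Duflo's theorem for metrized Lie algebras and superalgebras. By work of Kontsevich \cite{Ko} and of Pevzner and Torossian \cite{PT}, the same map gives an algebra isomorphism from $H^*(\g,S(\g))$ to $H^*(\g,U)=HH^*(U)$.

These theorems concern distributions supported at the identity of the formal group $G$ of $\g$. Suppose that a group $\Sigma$ acts on $\g$. The crossed product $U\rtimes\Sigma=\bigoplus_\sigma U\sigma$ consists of the distributions on $G\rtimes\Sigma$ supported at the points $\sigma\in\Sigma$. The Lie algebra $\g$ acts on it by commutators, and the cochain complex
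\[
C(\g,U\rtimes\Sigma)=\Lambda\g^*\otimes(U\rtimes\Sigma)
\]
is a differential graded algebra. The theorems above describe the summand $\sigma=1$ of its cohomology. We describe all the summands and all the products between them.

\subsection{Two elementary facts}

The proof of the Wheeling theorem in \cite{BLT} compares two beads on a wire with one doubled bead. We use two other facts.
\begin{itemize}
\item In $\CC\setminus\{0,1\}$, a loop around $1$ followed by a loop around $0$ is a loop around both points. This is our form of the identity ``$1+1=2$'' of \cite{BLT}. The beads become poles of a connection, and they may now carry holonomies $\sigma$ and $\tau$.
\item Euler's formula $\int_0^1z^{a-1}(1-z)^{b-1}dz=\Gamma(a)\Gamma(b)/\Gamma(a+b)$ has a version for non-commuting matrices, which holds after taking determinants. This supplies the wheels.
\end{itemize}

\subsection{Twisted wheels and wheeling: main results}

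Let $\Sigma$ be any group acting unitarily on a finite-dimensional Hermitian space $V$. Every complex representation of a finite group can be made unitary. Let $k$ be a commutative $\CC$-algebra, and give $\g=V\otimes k$ a $\Sigma$-invariant $k$-linear Lie bracket. The reader may take $k=\CC$; general $k$ is used only to recover Jacobi diagrams.

For $\sigma\in\Sigma$ we have $\g=\g^\sigma\oplus N_\sigma$, where $N_\sigma=(1-\sigma)\g$. The \emph{twisted wheels element} is the power series on $\g^\sigma$ given by
\begin{equation}\label{eq:Omega}
\Omega_\sigma(x)=\det\nolimits_{\g^\sigma}^{1/2}\left(\frac{\sinh(\ad x/2)}{\ad x/2}\right)\,
\det\nolimits_{N_\sigma}^{1/2}\left(\frac{\sigma e^{\ad x/2}-e^{-\ad x/2}}{\sigma-1}\right).
\end{equation}
Thus $\Omega_1=j^{1/2}$. If $\g$ is reductive and $\g^\sigma$ is a Cartan subalgebra, $\Omega_\sigma$ is a normalized translate of the Weyl denominator. If $\sigma$ cyclically permutes the factors of $\mathfrak a^{\oplus r}$, then $\Omega_\sigma(x)=j_{\mathfrak a}^{1/2}(rx)$.

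Let $\lambda_\sigma\subset\Lambda\g^*$ be the top exterior power of $(\g/\g^\sigma)^*$, and put
\[
C_\sigma=(\lambda_\sigma\wedge\Lambda\g^*)\otimes S(\g^\sigma).
\]
This is the cochain complex of $\g^\sigma$ with coefficients in $\lambda_\sigma\otimes S(\g^\sigma)$, shifted by the rank of $N_\sigma$. Geometrically it is the Poisson complex of the fixed locus $(\g^*)^\sigma$, twisted by the determinant of the normal bundle. Define a product $C_\sigma\otimes C_\tau\to C_{\sigma\tau}$ by
\begin{equation}\label{eq:product}
(\alpha\otimes f)(\alpha'\otimes f')=\alpha\wedge\alpha'\otimes\bar f\,\bar f',
\end{equation}
where the bar denotes restriction of polynomials to $(\g^*)^{\sigma\tau}$. Lemma~\ref{lem:additive} shows that the product does lie in $C_{\sigma\tau}$.

\begin{TW}
The map
\[
\Upsilon\colon\bigoplus_{\sigma\in\Sigma}C_\sigma\longrightarrow C(\g,U\rtimes\Sigma),\qquad
\alpha\otimes f\longmapsto\alpha\otimes\chi(\partial_{\Omega_\sigma}f)\,\sigma,
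\]
induces a $\Sigma$-equivariant isomorphism of graded algebras in cohomology.
\end{TW}

For trivial $\Sigma$ this is the cohomological Duflo theorem, and its degree zero part contains the Wheeling theorem (Section~\ref{sec:back}). For finite $\Sigma$ there is a standard algebra isomorphism $HH^*(U\rtimes\Sigma)\cong H^*(\g,U\rtimes\Sigma)^\Sigma$; see \cite{Wi}. Taking invariants gives the following.

\begin{corollary}
Let $\g$ be a finite-dimensional complex Lie algebra, and let $\Sigma$ be a finite group acting on it. Then $\Upsilon$ induces an isomorphism of graded algebras
\[
\Big(\bigoplus_{\sigma\in\Sigma}H^{*-\dim N_\sigma}\big(\g^\sigma,\lambda_\sigma\otimes S(\g^\sigma)\big)\Big)^{\Sigma}\cong HH^*(U\rtimes\Sigma).
\]
\end{corollary}

If $\g$ is unimodular, the cohomology in top degree is the space of coinvariants. The action of degree zero on top degree then gives a statement about twisted traces.

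\begin{corollary}
If $\g$ is unimodular, $\chi\circ\partial_{\Omega_\sigma}$ induces an isomorphism
\[
S(\g^\sigma)_{\g^\sigma}\cong U/\langle xu-u\sigma(x):x\in\g,\ u\in U\rangle,
\]
where the brackets denote linear span. For $p\in S(\g)^\g$, it carries multiplication by the restriction of $p$ to multiplication by the central element $\chi(\partial_{j^{1/2}}p)$.
\end{corollary}

For reductive $\g$ and inner $\sigma$, this is dual to Harish-Chandra's formula for the radial parts of bi-invariant operators at an elliptic element \cite{HC}.

For superalgebras the twisting matters already in degree zero. Let $\g=\g_0\oplus\g_1$ be a finite-dimensional complex Lie superalgebra, and let $\sigma$ be its parity automorphism. The algebra $(U\oplus U\sigma)^\g$ is Gorelik's \emph{ghost centre} \cite{Go}, with a factor $\sigma$ attached to the anticentre. Read the determinants in \eqref{eq:Omega} as Berezinians, so that
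\[
\Omega_\sigma(x)=j_{\g_0}^{1/2}(x)\,\det\nolimits_{\g_1}^{-1/2}\cosh(\ad x/2).
\]
Let $\lambda\subset S(\g)$ be the top exterior power of $\g_1$. For a $\g$-module $W$, Berezin integration over $G/G_0$ gives a natural map $\cor\colon(\lambda\otimes W)^{\g_0}\to W^\g$. Define products on
\[
\mathcal Y=S(\g)^\g\oplus(\lambda\otimes S(\g_0))^{\g_0}
\]
as follows. The first summand has its usual product, and it acts on the second by restriction to $\g_0^*$. For $f,f'$ in the second summand, put $f\cdot f'=\cor(ff')$, where $ff'\in\lambda\otimes\lambda\otimes S(\g_0)\subset\lambda\otimes S(\g)$.

\begin{GW}
There is a constant $c\neq0$ such that
\[
p+f\longmapsto\chi(\partial_{j^{1/2}}p)+c\,\cor\big(\chi(\partial_{\Omega_\sigma}f)\,\sigma\big)
\]
is an algebra isomorphism from $\mathcal Y$ to $(U\oplus U\sigma)^\g$.
\end{GW}

The untwisted theorem has been extended in several directions. These include Hochschild homology \cite{CR}, the calculi of dg manifolds \cite{LSX} and Poisson groups \cite{Br}. A topological proof for all Lie algebras is given in \cite{BDS}. These results do not treat twisted summands.

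The closest earlier results on crossed products concern a zero or a symplectic bracket. For abelian $\g$ the additive statement is in \cite{Fa,GK}, and the product \eqref{eq:product} is computed in \cite{SW}. For Weyl algebras and symplectic orbifolds see \cite{AFLS,GK,PPTT}. C\u{a}ld\u{a}raru and Huang \cite{CH} conjectured a multiplicative isomorphism of the same kind for algebraic orbifolds. Gorelik \cite{Go} identified the anticentre as a vector space, and computed the ghost centre of the basic classical superalgebras. Duflo and Petracci \cite{DP} gave a formula for the distinguished element of the anticentre. To our knowledge, both theorems above are new.

Our method is a twisted form of that of Kashiwara and Vergne \cite{KV}, whose equations were used in cohomology by Alekseev and Meinrenken \cite{AM}. In the untwisted case, solutions built from associators, with Gamma functions in the Jacobian, are due to Alekseev, Enriquez and Torossian \cite{AET}. The Gamma function version of the Duflo map goes back to Kontsevich \cite{Ko2}. Lemma~\ref{lem:beta} is a case of the determinant formulas of Loeser and Sabbah \cite{LS} and Terasoma \cite{Te}; we include a proof.

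We do not treat the Gerstenhaber bracket or the geometric conjecture of \cite{CH}. For superalgebras we treat only degree zero and the parity automorphism.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} proves the additive statement and two homotopy formulas. In Section~\ref{sec:monodromy} we construct a monodromy map and compute its Jacobian. Sections~\ref{sec:twisted} and~\ref{sec:ghost} prove the two theorems.

\section{Preliminaries on distributions and cochains}\label{sec:prelim}

\subsection{Formal maps}

For a free $k$-module $X$ of finite rank, we regard $S(X)$ as the space of distributions at the origin of $X$. Then $\partial_\phi$ is multiplication by $\phi$, and we write $\phi f$ for $\partial_\phi f$. Likewise $U\sigma$ is the space of distributions on $G\sigma$. The map $\chi$ is push-forward by $\exp$, and the product of $U\rtimes\Sigma$ is push-forward by multiplication.

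All maps are formal and preserve base points. A map $X\to G$ is a group-like series $\sum_a\phi_a\otimes u_a$, with $\phi_a$ a power series on $X$ and $u_a\in U$. Groups act on themselves by conjugation. We write $G^\sigma$ for the formal group of $\g^\sigma$, and $\delta(g)=\det_\g\Ad_g$.

Let $\h\subset\g$ be a subalgebra which is a free direct summand, and let $\lambda$ be the top exterior power of $(\g/\h)^*$. Choose a basis $e_i$ of $\g$ extending one of $\h$, with dual basis $\epsilon^i$. The cochain differential is $d=d_0+\sum_j\epsilon^je_j$, where $d_0$ is the differential of $\Lambda\g^*$.

We have $\epsilon^j\wedge\lambda=0$ for $e_j\notin\h$. Hence for every $\h$-module $W'$ the same formula defines a differential on
\[
C_\h(W')=(\lambda\wedge\Lambda\g^*)\otimes W'.
\]
This complex is a shift of $C(\h,\lambda\otimes W')$. For a $\g$-module $W$ it is a subcomplex of $C(\g,W)$, and we denote the inclusion by $\cor$. Restriction of cochains to $\h$ is denoted by $\res$.

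\subsection{The additive statement}

Call a pair $(\sigma,\tau)$ \emph{transversal} if $V^\sigma+V^\tau=V$.

\begin{lemma}\label{lem:additive}
\begin{enumerate}
\item[(a)] Let $\phi$ be a $\g^\sigma$-invariant power series with constant term $1$. Then $\alpha\otimes f\mapsto\alpha\otimes\chi(\phi f)\sigma$ is a quasi-isomorphism $C_\sigma\to C(\g,U\sigma)$.
\item[(b)] If $(\sigma,\tau)$ is not transversal, then $\lambda_\sigma\wedge\lambda_\tau=0$. If it is transversal, then $\g^{\sigma\tau}=\g^\sigma\cap\g^\tau$ and $\lambda_\sigma\wedge\lambda_\tau=\lambda_{\sigma\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $f\mapsto\chi(\phi f)\sigma$ is $\g^\sigma$-equivariant, so we have a chain map. Filter both sides by polynomial degree minus cochain degree. The associated graded differential is zero on $C_\sigma$. On $\Lambda\g^*\otimes S(\g)$ it is multiplication by $\sum_j\epsilon^j\otimes(e_j-\sigma e_j)$. This is the Koszul complex of a basis of $N_\sigma$, and its cohomology is $C_\sigma$. The filtrations are exhaustive and bounded below, so (a) follows.

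(b) The wedge product is nonzero exactly when the annihilators of $V^\sigma$ and $V^\tau$ meet trivially. This is transversality. Taking orthogonal complements, it is also equivalent to $(1-\sigma)V\cap(1-\tau)V=0$. If $\sigma\tau v=v$, then $\tau v-v=\sigma^{-1}v-v$ lies in this intersection. So $v$ is fixed by $\sigma$ and by $\tau$. The last assertion follows.
\end{proof}

Thus $\Upsilon$ is a quasi-isomorphism, and it is plainly $\Sigma$-equivariant. For a pair that is not transversal, both products vanish on cochains. It remains to treat transversal pairs.

\subsection{Two homotopies}

\begin{lemma}\label{lem:cartan}
Let $\h\subset\g$ be as above, let $W$ be a $\g$-module, and let $W'$ be an $\h$-module.
\begin{enumerate}
\item[(a)] If $\sum R^i\otimes e_i\in\Hom(W,W')\otimes\g$ is $\h$-invariant, then
$\res\circ\sum R^ie_i\colon C(\g,W)\to C(\h,W')$ is null-homotopic.
\item[(b)] If $\sum R^i\otimes e_i\in\Hom(W',W)\otimes\g$ is $\h$-invariant, then
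$\sum(e_i-\tr\ad e_i)R^i\colon C_\h(W')\to C(\g,W)$ is null-homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the homotopy is $\sum\iota_{e_i}R^i$, where $\iota$ denotes contraction. We have $d_0\iota_{e_i}+\iota_{e_i}d_0=\sum_j\epsilon^j\iota_{[e_j,e_i]}$. For $e_j\in\h$, invariance says that
\[
Q_j=\sum_i\big(\iota_{[e_j,e_i]}R^i+\iota_{e_i}(e_jR^i-R^ie_j)\big)=0.
\]
In (a), move each $\epsilon^j$ to the left. Restriction kills the terms with $e_j\notin\h$, so the anticommutator of $d$ with the homotopy is $\sum R^ie_i+\sum_{e_j\in\h}\epsilon^jQ_j$. In (b), move each $\epsilon^j$ to the right. Now $\lambda$ kills the terms with $e_j\notin\h$, and the anticommutator is $\sum(e_i-\tr\ad e_i)R^i-\sum_{e_j\in\h}Q_j\epsilon^j$.
\end{proof}

We apply this to transformations that move each point along its own orbit. The symbol $\sim$ means equality in cohomology.

\begin{lemma}\label{lem:gauge}
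\begin{enumerate}
\item[(a)] Let a Lie algebra $\kk\supset\h$, with formal group $K$, act linearly on $X$ and on a rank one module $\mu$. Let $s\colon X\to K$ be $\h$-equivariant. Put
\[
F(p)=s(p)\cdot p,\qquad \phi=\det(dF)\,\mu(s)/\det\nolimits_X(s).
\]
Then $\res w\sim F_*(\phi\res w)$ for every cocycle $w\in C(\kk,\mu\otimes S(X))$.
\item[(b)] Let $m\colon X\to G\sigma$ and $s\colon X\to G$ be $\h$-equivariant, where $\h\subset\g^\sigma$. Then
\[
\cor\,(sms^{-1})_*w\sim\cor\, m_*(\delta(s)w)
\]
for every cocycle $w\in C_\h(S(X))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=e^\zeta$ with $\zeta=\sum\zeta^ie_i$.

(a) Write $s^{-1}=\sum\phi_a\otimes u_a$, and let $T=\sum\phi_au_a$ act on $\mu\otimes S(X)$. The factorization $s^{-1}-1=\frac{e^{-\zeta}-1}{\zeta}\,\zeta$ puts $T-1$ in the form $\sum R^ie_i$ of Lemma~\ref{lem:cartan}(a). Hence $\res Tw\sim\res w$.

By Taylor's formula, $T$ sends a density $\theta(p)\,dp$ with values in $\mu$ to
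\[
\mu(s)^{-1}\det\nolimits_X(s)\,\theta(F(p))\,dp.
\]
That is, $T=\phi^{-1}(F^{-1})_*$. In each degree this is an identity of differential operators, so it also holds on distributions at the origin. Now apply the $\h$-module map $F_*\phi$ to $\res Tw\sim\res w$.

(b) If $s=\sum\phi_a\otimes u_a$, then $(sms^{-1})_*w=\sum u_a\cdot m_*(\phi_aw)$. With $\eta=\zeta-\tr\ad\zeta$ we have $\delta(s)^{-1}s-1=\eta\,\frac{e^\eta-1}{\eta}$. So $(sms^{-1})_*\delta(s)^{-1}-m_*$ has the form required in Lemma~\ref{lem:cartan}(b).
\end{proof}

\section{Monodromy}\label{sec:monodromy}

We work on $\CC\setminus\{0,1\}$ with base point $1/2$. Let $c_0$ and $c_1$ be the counterclockwise circles of radius $1/2$ about $0$ and $1$.

\subsection{A matrix Beta integral}

For complex $n\times n$ matrices $A$ and $B$, put
\[
\nabla=d-\Big(\frac Az+\frac B{z-1}\Big)dz.
\]
Let $Y$ be the matrix solution of $\nabla Y=0$ with $Y(1/2)=1$, and let $Ym_i$ be its continuation along $c_i$. On the $2n$-dimensional space of forms $\eta=v\,dz/z+v'dz/(z-1)$ with $v,v'\in\CC^n$, define the period map
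\[
\Pi(\eta)=\Big(m_0\int_{c_0}Y^{-1}\eta,\ m_1\int_{c_1}Y^{-1}\eta\Big).
\]
For constant $v$ we have $Y^{-1}\nabla v=d(Y^{-1}v)$, and so
\begin{equation}\label{eq:exact}
\Pi(\nabla v)=\big((1-m_0)v,\ (1-m_1)v\big).
\end{equation}

\begin{lemma}\label{lem:beta}
We have
\[
\det\Pi=\frac{(2\pi i)^{2n}\,e^{(\pi i-\log2)\tr(A+B)}}{\det\Gamma(1+A)\,\det\Gamma(1+B)\,\det\Gamma(1-A-B)}.
\]
\end{lemma}

\begin{proof}
Both sides are entire. We may therefore assume that $A$ and $B$ are generic and that their eigenvalues have negative real parts. Shrinking the loops gives $m_i\int_{c_i}=(1-m_i)\int_i^{1/2}$. The map $\eta\mapsto(\int_0^{1/2}Y^{-1}\eta,\int_1^{1/2}Y^{-1}\eta)$ sends $\nabla v$ to $(v,v)$, and the difference of its two components is $\int_0^1Y^{-1}\eta$. Use the forms $\nabla v$ and $v'dz/(z(1-z))$ as a basis. This change of basis has determinant $\pm\det(A+B)$, so
\begin{equation}\label{eq:Pi}
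\det\Pi=\pm\frac{\det(1-e^{2\pi iA})\det(1-e^{2\pi iB})}{\det(A+B)}\,\det I(0),
\qquad I(s)=\int_0^1\frac{z^sY^{-1}dz}{z(1-z)}.
\end{equation}

Integrating $d(z^sY^{-1})$ from $0$ to $1$ gives $I(s)(s-A)=I(s+1)(s-A-B)$. Hence
\[
\det I(s)\,\frac{\det\Gamma(s-A-B)}{\det\Gamma(s-A)}
\]
has period $1$ in $s$. We compute its limit as $s\to+\infty$. Near $z=1$ we have $Y^{-1}=C(1-z)^{-B}h(z)$, with $C$ constant, $h$ holomorphic and $h(1)=1$. The substitution $1-z=r/s$ gives $I(s)=Cs^B(\Gamma(-B)+o(1))$. The ratio of Gamma functions is asymptotic to $s^{-\tr B}$. Also $\det Y=(2z)^{\tr A}(2-2z)^{\tr B}$, so $\det C=2^{-\tr(A+B)}$. Therefore
\[
\det I(0)=2^{-\tr(A+B)}\,\frac{\det\Gamma(-A)\det\Gamma(-B)}{\det\Gamma(-A-B)}.
\]
Substitute this in \eqref{eq:Pi} and use $(1-e^{2\pi ia})\Gamma(-a)=2\pi i\,e^{\pi ia}/\Gamma(1+a)$. The sign is fixed by the case $A=B=0$.
\end{proof}

\subsection{Twisted forms}

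For the rest of this section, $(\sigma,\tau)$ is a transversal pair. Put
\[
n=\dim V,\qquad\h=\g^{\sigma\tau}=\g^\sigma\cap\g^\tau,\qquad X=\g^\sigma\oplus\g^\tau.
\]
The projection $x\mapsto\bar x$ of $\g$ onto $\h$ commutes with $\sigma$, $\tau$ and $\ad\h$.

Call a multivalued holomorphic $V$-valued function or form \emph{twisted} if continuation along $c_0$ and $c_1$ multiplies it by $\sigma^{-1}$ and $\tau^{-1}$ respectively. Continuation along $c_1$ and then $c_0$, which is a large counterclockwise loop, multiplies it by $(\sigma\tau)^{-1}$.

Near $0$, a twisted function is a sum $\sum_\beta z^\beta f_\beta(z)$ with $0\le\beta<1$. Here $f_\beta$ is single-valued and takes values in the eigenspace where $\sigma=e^{-2\pi i\beta}$. There are similar expansions in $z-1$ at $1$, with $\tau$, and in $z$ at $\infty$, with $\sigma\tau$.

Let $E'$ be the vector bundle on $\mathbb P^1$ whose local sections are the twisted functions for which all $f_\beta$ are holomorphic at the three punctures. Let $E\subset E'$ be the subsheaf of bounded sections; this is Deligne's extension. It is defined by the conditions $f_\beta(\infty)=0$ for $\beta>0$. So $E'/E$ is supported at $\infty$ and has dimension $n-\dim V^{\sigma\tau}$. Put $\cV=H^0(E')$. Let $\cW\subset\cW'$ be the spaces of global $1$-forms with values in $E$ and $E'$ and with logarithmic poles at $0,1,\infty$.

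\begin{lemma}\label{lem:bundle}
The bundle $E'$ is trivial. Taking residues at $0$ and $1$ gives an isomorphism $\cW\to V^\sigma\oplus V^\tau$. Taking leading coefficients at $\infty$ gives isomorphisms $\cV/V^{\sigma\tau}\to E'/E$ and $\cW'/\cW\to E'/E$.
\end{lemma}

\begin{proof}
If $f$ is a bounded twisted function, then $|f|^2$ is single-valued, bounded and subharmonic. So $|f|^2$ is constant, and hence so is $f$. Thus $H^0(E)=V^{\sigma\tau}$ and $H^0(E'(-\infty))=0$.

Suppose that $\eta\in\cW$ has zero residues at $0$ and $1$. Its primitive $f=\int_0^z\eta$ transforms correctly along $c_0$, and $f-f(1)$ transforms correctly along $c_1$. By transversality, $f(1)=v-v'$ with $v\in V^\sigma$ and $v'\in V^\tau$. Then $f-v$ is twisted. It is bounded at $0$ and $1$. It grows at most logarithmically at $\infty$, so its expansion shows that it is bounded there too. Hence it is constant, and $\eta=0$.

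By Serre duality, $H^1(E'(-\infty))$ is dual to the space of twisted $V^*$-valued forms that are $o(1)\,dz/z$ at $0$, $o(1)\,dz/(z-1)$ at $1$, and $O(1)\,dz/z$ at $\infty$. The pair $(\sigma,\tau)$ is also transversal on $V^*\cong\overline V$, so the previous paragraph shows that this space is zero. Thus $E'(-\infty)$ has no cohomology. By Grothendieck's splitting theorem, $E'$ is trivial.

Consequently $\dim\cV=n$ and $\dim\cW'=2n$. The three maps in the statement are injective, and $\dim V^\sigma+\dim V^\tau=n+\dim V^{\sigma\tau}$. Counting dimensions shows that all three are bijective.
\end{proof}

\subsection{The monodromy map}

For $(x,y)\in X$, let $\omega\in\cW\otimes k$ be the form with residues $x/2\pi i$ at $0$ and $y/2\pi i$ at $1$. Its projection $\bar\omega$ is single-valued, so
\[
2\pi i\,\bar\omega=\bar x\,\frac{dz}z+\bar y\,\frac{dz}{z-1}.
\]
In particular, the leading term of $2\pi i\,\omega$ at $\infty$ is $(\bar x+\bar y)\,dz/z$.

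Let $Y$ be the $G$-valued solution of $dY=\omega Y$ with $Y(1/2)=1$, taken as a formal power series in $(x,y)$. Let $Y^{c}$ denote its continuation along a loop $c$. Then $\sigma Y^{c_0}$ and $\tau Y^{c_1}$ satisfy the same equation as $Y$. So
\[
\sigma Y^{c_0}=YM_0,\qquad\tau Y^{c_1}=YM_1,
\]
where $M=(M_0,M_1)\colon X\to G\sigma\times G\tau$ is $\h$-equivariant. The monodromy along $c_1$ followed by $c_0$ is $M_0M_1$.

In each degree, the logarithmic derivative of $z^{-x/2\pi i}Y$ is $O(|z|^\varepsilon)\,dz/z$ near $0$, for some $\varepsilon>0$. So this function has a limit $g_0^{-1}$ at $0$, which is the same on every sheet. Multiply $\sigma Y^{c_0}=YM_0$ on the left by $z^{-x/2\pi i}$ and pass to the limit. Do the same at $1$ and at $\infty$. We obtain $\h$-equivariant maps $g_0,g_1,g_\infty\colon X\to G$ with
\begin{equation}\label{eq:oneone}
M_0=g_0\,e^x\sigma\,g_0^{-1},\qquad M_1=g_1\,e^y\tau\,g_1^{-1},\qquad
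M_0M_1=g_\infty\,e^{\bar x+\bar y}\sigma\tau\,g_\infty^{-1}.
\end{equation}
This is our ``$1+1=2$''.

For power series on $X$, write $\phi\doteq\psi$ if
\[
\phi=\psi\cdot\exp(a_0+a_1\tr\ad x+a_2\tr\ad y)\qquad\text{for some }a_0,a_1,a_2\in\CC.
\]
The linear form $\tr\ad$ is $\Sigma$-invariant, so $\tr\ad v=\tr\ad\bar v$ for every $v\in\g$. Therefore $\delta(Y)=\exp\int\tr\ad\bar\omega$, and
\begin{equation}\label{eq:delta}
\delta(g_0)\doteq\delta(g_1)\doteq\delta(g_\infty)\doteq1.
\end{equation}

\subsection{The Jacobian}

Let $L=(L_0,L_1)\colon X\to G\sigma\times G\tau$ be any $\h$-equivariant map. At a point $p\in X$, define
\[
D_L\colon X\oplus\g\to\g\oplus\g,\qquad
D_L(\dot p,\xi)=\big(\dot L_iL_i^{-1}+(1-\Ad_{L_i})\xi\big)_{i=0,1}.
\]
By equivariance, $D_L$ kills the vectors $(-[\xi,p],\xi)$ with $\xi\in\h$. Let $\Delta(L)$ be the determinant of the induced map on the quotient by these vectors. To compute it, fix a complement of $\h$ in $\g$ and choose bases. Thus $\Delta(L)$ is the Jacobian of the conjugation map $G\times^{G^{\sigma\tau}}X\to G\sigma\times G\tau$ along $X$.

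For any $\rho\in\Sigma$, write its eigenvalues as $e^{-2\pi i\theta}$ with $0<\theta\le1$, and let $\g_\theta$ be the corresponding eigenspaces. For $x\in\g^\rho$, put
\[
\gamma_\rho(x)=\prod_\theta\det\nolimits_{\g_\theta}\frac{\Gamma(\theta)}{\Gamma(\theta-\ad x/2\pi i)},
\qquad\gamma'_\rho(x)=\gamma_{\rho^{-1}}(-x).
\]
The reflection formula for $\Gamma$ gives
\begin{equation}\label{eq:reflection}
\gamma_\rho\,\gamma'_\rho=\Omega_\rho^2.
\end{equation}

\begin{proposition}\label{prop:jacobian}
We have $\Delta(M)\doteq\gamma'_\sigma(x)\,\gamma'_\tau(y)\,\gamma_{\sigma\tau}(\bar x+\bar y)$.
\end{proposition}

\begin{proof}
The coefficients of $\omega$ are bounded at the punctures, so $\nabla=d-\ad\omega$ is a logarithmic connection on both $E$ and $E'$. Trivialize $E'$ by its global sections, and identify $\cV$ with $V$ by evaluation at $1/2$. Then $\nabla$ has the form considered in Lemma~\ref{lem:beta}, and its monodromy matrices are $m_i=\Ad_{M_i}$. The matrices $A$ and $B$ are affine functions of $(x,y)$ with complex constant terms. So the lemma applies to them as an identity of power series.

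Variation of constants gives $\dot M_iM_i^{-1}=\Ad_{M_i}\int_{c_i}\Ad_Y^{-1}\dot\omega$. Together with \eqref{eq:exact}, this says that
\[
D_M(\dot p,\xi)=\Pi(\dot\omega+\nabla\xi),\qquad\xi\in\cV\otimes k.
\]
The forms $\dot\omega$ fill out $\cW\otimes k$. Hence, up to a constant, $\Delta(M)$ is the product of $\det\Pi$ and the determinant of the map $\cV/V^{\sigma\tau}\to\cW'/\cW$ induced by $\nabla$. By Lemma~\ref{lem:bundle}, the latter map is the residue of $\nabla$ at $\infty$, acting on $E'/E$.

We now read off the residues. Near $0$, with $u=\ad x/2\pi i$, we have
\[
\nabla(z^\beta v)=z^\beta(\beta-u)v\,\frac{dz}z+\text{terms with larger exponents}.
\]
So $A$ is block triangular with diagonal blocks $u-\beta$. Therefore $\det\Gamma(1+A)^{-1}\doteq\gamma'_\sigma(x)$. In the same way $\det\Gamma(1+B)^{-1}\doteq\gamma'_\tau(y)$.

At $\infty$, put $u=\ad(\bar x+\bar y)/2\pi i$. The same computation shows that $-A-B$ is block triangular with diagonal blocks $\beta-u$. The blocks with $\beta>0$ make up $E'/E$. So $\det\Gamma(1-A-B)^{-1}$ and the determinant on $E'/E$ together contribute
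\[
\prod_\beta\det\Gamma(1+\beta-u)^{-1}\prod_{\beta>0}\det(\beta-u)\ \doteq\ \gamma_{\sigma\tau}(\bar x+\bar y).
\]
The exponential factor in Lemma~\ref{lem:beta} is $\doteq1$.
\end{proof}

\section{The Twisted Wheeling Theorem}\label{sec:twisted}

\subsection{Twisted Kashiwara--Vergne equations}

We keep the notation of Section~\ref{sec:monodromy}.

\begin{proposition}\label{prop:KV}
There are $\h$-equivariant maps $a\colon X\to G^\sigma$, $b\colon X\to G^\tau$ and $s\colon X\to G$ such that, with $F(x,y)=(\Ad_ax,\Ad_by)$,
\begin{align}
e^{\Ad_ax}\sigma\;e^{\Ad_by}\tau&=s\,e^{\bar x+\bar y}\sigma\tau\,s^{-1},\label{eq:KV1}\\
\frac{\delta(s)}{\delta(a)\delta(b)}\,\det(dF)&\doteq\frac{\gamma_{\sigma\tau}(\bar x+\bar y)}{\gamma_\sigma(x)\,\gamma_\tau(y)}.\label{eq:KV2}
\end{align}
\end{proposition}

\begin{proof}
The space $\mathfrak n=\g^\tau\cap N_{\sigma\tau}$ is an $\h$-stable complement of $\g^\sigma$ in $\g$. So there is a unique factorization $g_0^{-1}g_1=a^{-1}b$ with $a\in G^\sigma$ and $b\in\exp\mathfrak n$, and it is equivariant. Put
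\[
\kappa=ag_0^{-1}=bg_1^{-1},\qquad s=\kappa g_\infty,\qquad L(x,y)=(e^x\sigma,e^y\tau).
\]
By \eqref{eq:oneone} we have $L\circ F=\kappa M\kappa^{-1}$. Multiplying the two components gives \eqref{eq:KV1}.

Next we compare Jacobians. The chain rule gives $\Delta(L\circ F)=(\Delta(L)\circ F)\det(dF)$. On the other side,
\[
D_{\kappa M\kappa^{-1}}(\dot p,\xi)=\Ad_\kappa D_M\big(\dot p,\ \Ad_\kappa^{-1}\xi+\kappa^{-1}\dot\kappa\big).
\]
The substitution inside $D_M$ has determinant $\delta(\kappa)^{-1}$. Since $\kappa$ is equivariant, it fixes each vector $(-[\xi,p],\xi)$ with $\xi\in\h$. The outer factor $\Ad_\kappa$ acts on two copies of $\g$. Hence $\Delta(\kappa M\kappa^{-1})=\delta(\kappa)\Delta(M)$.

The map $D_L$ is block triangular. It sends $X$ to $\g^\sigma\oplus\g^\tau$ by the derivatives of the exponential maps. On the quotient, it is the isomorphism $\g/\h\to\g/\g^\sigma\oplus\g/\g^\tau$ followed by $(1-e^{\ad x}\sigma)\oplus(1-e^{\ad y}\tau)$. Thus $\Delta(L)\doteq\Omega_\sigma(x)^2\,\Omega_\tau(y)^2$, and this function is unchanged by $F$. We conclude that
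\[
\delta(\kappa)^{-1}\det(dF)\doteq\Delta(M)/\big(\Omega_\sigma(x)^2\,\Omega_\tau(y)^2\big).
\]
By \eqref{eq:delta}, $\delta(s)/(\delta(a)\delta(b))\doteq\delta(\kappa)^{-1}$. Now \eqref{eq:KV2} follows from Proposition~\ref{prop:jacobian} and \eqref{eq:reflection}.
\end{proof}

\subsection{Multiplicativity}

Let $\Upsilon_\gamma$ and $\Upsilon_{\gamma'}$ be defined like $\Upsilon$, with $\gamma_\sigma$ and $\gamma'_\sigma$ in place of $\Omega_\sigma$. Both are quasi-isomorphisms by Lemma~\ref{lem:additive}.

\begin{lemma}\label{lem:mult}
The map $\Upsilon_\gamma$ is multiplicative in cohomology.
\end{lemma}

\begin{proof}
Let $u\in C_\sigma$ and $v\in C_\tau$ be cocycles. We may assume that $(\sigma,\tau)$ is transversal. The Lie algebra $\kk=\g^\sigma\oplus\g^\tau$ acts on $X$ and on $\mu=\lambda_\sigma\otimes\lambda_\tau$, and it contains $\h$ diagonally. The external product of $\gamma_\sigma u$ and $\gamma_\tau v$ is a cocycle in $C(\kk,\mu\otimes S(X))$.

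Let $w\in C_\h(S(X))$ be its restriction to $\h$. Explicitly, $w$ is obtained by wedging the form parts and tensoring the polynomial parts. With $m(x,y)=e^x\sigma e^y\tau$, we have
\[
\Upsilon_\gamma(u)\,\Upsilon_\gamma(v)=\cor\,m_*w.
\]
For $(a,b)\in G^\sigma\times G^\tau$ we have $\mu(a,b)/\det_X(a,b)=\delta(a)^{-1}\delta(b)^{-1}$. Put $z(x,y)=e^{\bar x+\bar y}\sigma\tau$, so that \eqref{eq:KV1} reads $m\circ F=szs^{-1}$. The two parts of Lemma~\ref{lem:gauge} give
\[
\cor\,m_*w\ \sim\ \cor\,(szs^{-1})_*\Big(\frac{\det(dF)}{\delta(a)\delta(b)}\,w\Big)
\ \sim\ \cor\,z_*\Big(\frac{\delta(s)\det(dF)}{\delta(a)\delta(b)}\,w\Big).
\]

Both sides of \eqref{eq:KV2} have constant term $1$, so their ratio is $\exp(a_1\tr\ad x+a_2\tr\ad y)$. Multiplication by this ratio does not change the class of $w$. To see this, apply Lemma~\ref{lem:gauge}(a) to the map $(e^{-a_1x},e^{-a_2y})$, which fixes every point of $X$. Hence
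\[
\Upsilon_\gamma(u)\,\Upsilon_\gamma(v)\sim\cor\,z_*\Big(\frac{\gamma_{\sigma\tau}(\bar x+\bar y)}{\gamma_\sigma(x)\gamma_\tau(y)}\,w\Big).
\]
The denominator cancels the factors in the definition of $w$. Push-forward by $(x,y)\mapsto\bar x+\bar y$ sends $f\otimes f'$ to $\bar f\bar f'$. So the right side is $\Upsilon_\gamma(uv)$.
\end{proof}

\subsection{From Gamma functions to wheels}\label{sec:average}

The antipode $S$ of $U\rtimes\Sigma$ is a $\g$-equivariant anti-automorphism. Let $S_0\colon C_\sigma\to C_{\sigma^{-1}}$ be induced by $x\mapsto-x$ on the polynomial part. It is a graded anti-automorphism of the product \eqref{eq:product}. We have $\Upsilon_{\gamma'}=S\,\Upsilon_\gamma\,S_0$. So $\Upsilon_{\gamma'}$ is also multiplicative in cohomology.

It follows that $\Theta=\Upsilon_\gamma^{-1}\Upsilon_{\gamma'}$ is an algebra automorphism of $\bigoplus_\sigma H^*(C_\sigma)$. It is multiplication by $\gamma'_\sigma/\gamma_\sigma$ on the summand $\sigma$, so it is locally unipotent. For fixed classes $u$ and $v$, the identity $\Theta^t(uv)=\Theta^t(u)\Theta^t(v)$ is therefore polynomial in $t$. It holds for all integers $t$, so it holds for $t=1/2$.

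By \eqref{eq:reflection}, $\Upsilon=\Upsilon_\gamma\Theta^{1/2}$. This proves the Twisted Wheeling Theorem.\qed

\subsection{Back to Jacobi diagrams}\label{sec:back}

Take $\Sigma$ trivial and $V=\CC^N$. Let $k$ be the ring of polynomial functions on $\Lambda^3V$, modulo the Jacobi identity. Then $\g=V\otimes k$ carries the universal bracket compatible with the standard symmetric form.

By the fundamental theorems of invariant theory for $O(N)$, the invariants in $\CC[\Lambda^3V]\otimes S(V)$ of any fixed bidegree have a basis of Jacobi diagrams modulo antisymmetry, once $N$ is large. Taking invariants is exact, so the Jacobi identity imposes exactly the IHX relations. Hence the weight maps from the diagram algebras $\mathcal B$ and $\mathcal A$ of \cite{BLT} to $S(\g)$ and $U(\g)$ are injective in any given degree for large $N$.

These maps are multiplicative, and they carry $\chi\circ\partial_\Omega$ to $\chi\circ\partial_{j^{1/2}}$. So the degree zero part of our theorem implies the Wheeling theorem of \cite{BLT}.

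\section{The Ghost Wheeling Theorem}\label{sec:ghost}

Now $\g$ is a complex Lie superalgebra and $\sigma$ is its parity automorphism. We use Berezinians and supertraces in place of determinants and traces.

Section~\ref{sec:monodromy} applies to the transversal pairs $(1,1)$ and $(\sigma,1)$. Indeed, the bundles $E$ and $E'$ split into even and odd parts, and Lemma~\ref{lem:bundle} applies to each part. The proof of Lemma~\ref{lem:beta} applies to even supermatrices over a Grassmann algebra. The resulting identity is meromorphic, and it has no zero or pole at the constant terms of our matrices. So \eqref{eq:oneone}, \eqref{eq:delta} and Proposition~\ref{prop:jacobian} hold. Moreover $D_M$ induces an invertible map, as one sees at the origin on the even and odd parts separately.

\subsection{Invariant distributions}

Let $Z$ be a formal supermanifold with an action of $G_0$. The distributions on $G\times^{G_0}Z$ form the $\g$-module induced from the distributions on $Z$. The map $\cor$ identifies the $\g_0$-invariant distributions on $Z$ with values in $\lambda$ with the $\g$-invariant distributions on $G\times^{G_0}Z$; see \cite{Go}.

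The inverse of $\cor$ is restriction to $Z$. Here a distribution is viewed as a generalized function times a Berezin volume form. The restriction is defined because $G/G_0$ is purely odd. Lemma~\ref{lem:gauge}(b) remains true for invariant distributions. It is the change of variables $(g,p)\mapsto(gs(p),p)$ in the Berezin integral.

The map $G\times^{G_0}\g_0\to G\sigma$, $(g,x)\mapsto ge^x\sigma g^{-1}$, is an isomorphism, since $1-\sigma$ is invertible on $\g_1$. So every $u\in(U\sigma)^\g$ can be written uniquely as
\[
u=\cor(\chi(\hat u)\sigma),\qquad\hat u\in(\lambda\otimes S(\g_0))^{\g_0}.
\]
For $u\in U^\g$ we write $u=\chi(\hat u)$. This already shows that the map in the theorem is bijective.

Let $\rho\in\{1,\sigma\}$ and $u\in(U\rho)^\g$. Write $u$ as a generalized function $\vartheta_u$ times the right Haar volume. The Jacobian of the parametrization of $G\rho$ above is $\doteq\Omega_\rho^2$, as in the proof of Proposition~\ref{prop:KV}. Together with invariance, this gives
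\begin{equation}\label{eq:theta}
\vartheta_u(e^x\rho)\,dx\doteq\hat u/\Omega_\rho(x)^2,\qquad
\vartheta_u(ghg^{-1})=\delta(g)^{-1}\vartheta_u(h).
\end{equation}
Let $e_i$ be a basis of $\g^\rho$, with coordinates $x^i$. The operator $\sum x^ie_i$ kills $\hat u$. Since $[x,x]=0$, this operator is multiplication by $-\str\ad x$. So exponentials of $\str\ad x$ act trivially on $\hat u$. The symbol $\doteq$ therefore hides only a nonzero constant in the computations below.

\subsection{Proof of the theorem}

Let $u\in(U\rho_0)^\g$ and $v\in(U\rho_1)^\g$. In each case we choose an equivariant map $L\colon X\to G\rho_0\times G\rho_1$ that identifies the target with $G\times^HX$. Here $H=G$ if $\rho_0=\rho_1=1$, in which case $\cor$ is the identity, and $H=G_0$ otherwise. The elements $L_0$, $L_1$ and $L_0L_1$ will be conjugate to
\[
e^{x_0}\rho_0,\qquad e^{x_1}\rho_1,\qquad e^{x_2}\rho_0\rho_1,
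\]
by elements with $\delta\doteq1$, where $x_0,x_1,x_2$ are linear functions on $X$.

Restrict $u\otimes v$ to $X$ and use \eqref{eq:theta}. This gives $u\otimes v=\cor L_*w$, where
\begin{equation}\label{eq:w}
w\doteq\Delta(L)\,\frac{\hat u(x_0)\,\hat v(x_1)}{\Omega_{\rho_0}(x_0)^2\,\Omega_{\rho_1}(x_1)^2}.
\end{equation}
Now push forward by multiplication and apply Lemma~\ref{lem:gauge}(b). We get
\[
uv\doteq\cor\big(\chi((x_2)_*w)\,\rho_0\rho_1\big).
\]

For $(\rho_0,\rho_1)=(1,1)$ or $(\sigma,1)$, take $L=M$. Then $(x_0,x_1,x_2)=(x,y,\bar x+\bar y)$. If $\hat u=\gamma_{\rho_0}f$ and $\hat v=\gamma_1p$, Proposition~\ref{prop:jacobian} and \eqref{eq:reflection} turn \eqref{eq:w} into
\[
w\doteq\gamma_{\rho_0}(x_2)\,f(x_0)\,p(x_1).
\]
So the map $\Upsilon_\gamma\colon\mathcal Y\to(U\oplus U\sigma)^\g$ defined with $\gamma$ preserves these products up to a constant. Taking $p=1$ shows that the constant is $1$. Products in the opposite order follow, since $U^\g$ is central.

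For $(\rho_0,\rho_1)=(\sigma,\sigma)$, let $M$ be the monodromy map of the pair $(\sigma,1)$, so that $X=\g_0\oplus\g$. Take $L=(M_0^{-1},M_0M_1)$. By \eqref{eq:oneone},
\[
(x_0,x_1,x_2)=(-x,\ x+\bar y,\ y).
\]
The map $(g,h)\mapsto(g^{-1},gh)$ is an equivariant isomorphism. Its Jacobian is a constant times a power of the Berezinian of $\Ad_g$. Therefore
\[
\Delta(L)\doteq\Delta(M)\doteq\gamma_\sigma(x_0)\,\gamma_\sigma(x_1)\,\gamma_1'(x_2).
\]
If $\hat u=\gamma'_\sigma f$ and $\hat v=\gamma'_\sigma f'$, we obtain
\[
w\doteq\gamma'_1(y)\,f(-x)\,f'(x+\bar y).
\]
Integrating over $x$ convolves $f$ with $f'$. The resulting generalized function of $y$ is constant along $\g_1$. As an element of $S(\g)$, a constant function on $\g_1$ lies in $\lambda$. Since $\cor$ commutes with the $\g$-module map $\chi\circ\partial_{\gamma'_1}$, we get
\[
\Upsilon_{\gamma'}(f)\,\Upsilon_{\gamma'}(f')=c_1\,\Upsilon_{\gamma'}\big(\cor(ff')\big)
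\]
for a nonzero constant $c_1$ independent of $f$ and $f'$.

The antipode interchanges $\Upsilon_\gamma$ and $\Upsilon_{\gamma'}$, as in Section~\ref{sec:average}. So both maps preserve products with a factor in $S(\g)^\g$. They preserve the remaining products up to the constants $\pm c_1$ and $c_1$ respectively. The product of $\mathcal Y$ is homogeneous for the polynomial degree, and $\Theta=\Upsilon_\gamma^{-1}\Upsilon_{\gamma'}$ is the identity on leading terms. So the sign is positive, unless all these products vanish. In either case $\Theta$ is a locally unipotent automorphism of $\mathcal Y$, and so is $\Theta^{1/2}$.

By \eqref{eq:reflection}, the map $\Upsilon_\gamma\Theta^{1/2}$ is the one defined by $j^{1/2}$ and $\Omega_\sigma$. Rescaling it on the second summand by $c=c_1^{-1/2}$ makes it multiplicative.\qed

\end{document}
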